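\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Strong coupling limit of spin polaron pairing in the $t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eliashberg equations for spin polarons in the $t$-$t'$-$J$ model, with the
full momentum and frequency dependence of the hole self-energy, are analyzed
rigorously for $J/t\to0$ at fixed hole concentration $\delta$. Every normal state
solution develops the large Fermi surface $\cos k_x+\cos k_y={\rm const}$,
whatever the value of $t'$, with a self-energy that grows as $t\sqrt{\ln(t/J)}$.
The gap equation tends to an explicit limit which contains neither $t$ nor $t'$.
It has a $d_{x^2-y^2}$ instability at a temperature of order $J$ for every
$0<\delta<1$, and at small $\delta$ this is the leading singlet instability. If
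$\delta\to0$ is taken after $J/t\to0$, then $T_c/J$ tends to a constant between
$0.58$ and $0.64$. The optimal doping tends to zero with $J/t$.
\end{abstract}

\maketitle

The $d$-wave symmetry of the order parameter in the cuprates is well
established~\cite{exp}, and large-scale numerical studies find $d$-wave
superconductivity in part of the phase diagram of the $t$-$t'$-$J$
model~\cite{dmrg}. The standard analytical description of holes in an
antiferromagnet is the spin polaron model~\cite{polaron}. With a rigid polaron
band, magnon exchange gives $d$-wave pairing in BCS theory~\cite{bcs}. Plakida,
Oudovenko, Horsch and Liechtenstein~\cite{POHL} went beyond the rigid band by
solving the Eliashberg equations numerically. They found $d$-wave pairing with a
maximal $T_c\simeq0.013t$ at $\delta\simeq0.2$ for $J=0.4t$, and a $T_c$ that rises
with $J$ and levels off near $J=3t$. Related calculations for the normal state
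show a crossover from hole pockets to a large Fermi surface (FS)~\cite{large}.
To our knowledge the fully self-consistent problem at finite doping has been
treated only numerically, up to the most recent work~\cite{recent}.

The rigorous strong coupling results on $T_c$ in Refs.~\cite{KAY,Rens} concern
isotropic equations with a given constant density of states. For a prescribed FS,
inelastic scattering is known to make the $d$-wave $T_c$ saturate at a fraction of
the boson energy~\cite{MSV}, and a pairing scale of order $J$ was obtained in the
spin-fermion model~\cite{ACN}. These results do not carry over to spin polarons,
which for $t'=0$ have no bare band at all. Their FS, density of states and
attraction all come from one interaction.

Here we determine the limit $J/t\to0$ of the equations of Ref.~\cite{POHL} without
assuming quasiparticles, a FS, or uniqueness of the solution. The mechanism is the
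difference between the vertices for magnon emission and absorption. It generates
a dispersion which grows logarithmically at low energy and overwhelms the rest of
the self-energy.

The model has spinless holes $h_{1k},h_{2k}$ on the two sublattices and two magnon
branches:
\begin{equation}
H=\sum_{k,i}\epsilon_kh_{ik}^+h_{ik}
+\sum_q\omega_q(\alpha_q^+\alpha_q+\beta_q^+\beta_q)
+\frac{4t}{\sqrt{N/2}}\sum_{k,p}
\big[h_{1k}^+h_{2p}(a\,\alpha_q+b\,\beta^+_{-q})+{\rm h.c.}\big].
\end{equation}
Here $q=k-p$, $\gamma_k=(\cos k_x+\cos k_y)/2$, $\nu_q=(1-\gamma_q^2)^{1/2}$ and
$\epsilon_k=4t'\cos k_x\cos k_y-\mu$. The magnon energy is $\omega_q=\Omega\nu_q$
with $\Omega=2J(1-\delta)^2$. The vertices are $a=u_q\gamma_p+v_q\gamma_k$ and
$b=u_q\gamma_k+v_q\gamma_p$, where $u_q^2-v_q^2=1$, $u_q^2+v_q^2=1/\nu_q$ and
$2u_qv_q=-\gamma_q/\nu_q$. We set $4t=1$ and $\theta=T/\Omega$. Brackets
$\av{\cdot}$ denote the average over the magnetic zone $|k_x|+|k_y|\le\pi$, and
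act on $p$ when both momenta occur. Double brackets average over $k$ and $p$, and
a prime on a function of momentum means that it is taken at $p$.

As in the $T_c$ calculation of Ref.~\cite{POHL}, the magnons are not renormalized
further. With the Fermi function $f$ and the Bose factor $n_q$, the
self-consistent Born equations read
\begin{align}
G(k,z)&=\frac1{z-\epsilon_k-\Sigma(k,z)}=\int\frac{A_k(dE)}{z-E},\qquad
\Big\langle\int f(E)A_k(dE)\Big\rangle=\delta,\label{G}\\
\Sigma(k,z)&=\Big\langle\int A_p(dE)\Big[\frac{a^2(n_q+1-f(E))}{z-E-\omega_q}
+\frac{b^2(n_q+f(E))}{z-E+\omega_q}\Big]\Big\rangle
\equiv\int\frac{\sigma_k(dE')}{z-E'} .\label{S}
\end{align}
By a solution we mean $\mu$ and a family of probability measures $A_k$ with the
symmetry of the lattice. The linearized Eliashberg equation is
\begin{equation}
\lambda\Phi_n(k)=T\sum_m\av{W_{n-m}|G(p,i\omega_m)|^2\Phi_m(p)},\qquad
W_j=-\frac{2ab\,\omega_q}{(2\pi Tj)^2+\omega_q^2},\label{gap}
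\end{equation}
with $\omega_n=\pi T(2n+1)$. Its eigenvalues are those of the compact symmetric
operator ${\cal K}_{nm}=T|G_n|W_{n-m}|G_m|$. Singlet gap functions obey
$\Phi_n(k)=\Phi_{-n-1}(-k)$. They fall into the symmetry classes $R$ of $C_{4v}$,
and $R=d$ stands for $d_{x^2-y^2}$. Let $\lambda_R$ be the largest eigenvalue in a
class. Let $T_c^R$ be the supremum of the temperatures at which some solution has
$\lambda_R\ge1$, and put $T_c=\max_RT_c^R$. Suprema of empty sets are zero.

Our first result concerns the normal state. Define $\gamma_F\in(0,1)$ by requiring
that the region $\gamma_k<\gamma_F$ fill the fraction $\delta$ of the zone, and put
$N_F=\av{\delta(\gamma_k^2-\gamma_F^2)}$. Let $J/t\to0$ with $t'/t$ fixed and with
$\theta$ and $\delta$ in compact subsets of $(0,\infty)$ and $(0,1)$. Then every
solution satisfies, uniformly in $k$,
\begin{equation}
-G^{-1}(k,i\omega)=4t\sqrt{2N_F\ln(t/\omega)}\;\big[\gamma_k^2-\gamma_F^2+o(1)\big]
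\qquad(\omega\ge\pi T,\ \omega/t\to0).\label{R1}
\end{equation}
The FS is therefore the curve $\gamma_k=\gamma_F$.

The second result is the limit of Eq.~(\ref{gap}). Let $\av{\cdot}_F$ be the
average with weight $\delta(\gamma^2-\gamma_F^2)/N_F$, and let
$n^*=|n+\frac12|-\frac12$. The limiting equation is
\begin{equation}
\lambda D_n(k)\Delta_n(k)=-\sum_m\av{\chi_{n-m}\Delta_m(p)}_F,\qquad
\chi_j=\frac{1-\gamma_q}{(2\pi\theta j)^2+\nu_q^2},\qquad
D_n=\sum_{|j|\le n^*}\av{\chi_j}_F .\label{lim}
\end{equation}
Denote the top of its spectrum in class $R$ by $\lambda_R^\infty(\theta,\delta)$.
Put $\tau_R^-=\sup\{\theta:\lambda_R^\infty>1\}$ and
$\tau_R^+=\sup\{\theta:\lambda_R^\infty\ge1\}$. These two numbers differ only if
the eigenvalue reaches unity without crossing it. We shall prove that
\begin{equation}
\tau_R^-(\delta)\le\liminf_{J/t\to0}\frac{T_c^R}{2J(1-\delta)^2}
\le\limsup_{J/t\to0}\frac{T_c^R}{2J(1-\delta)^2}\le\tau_R^+(\delta).\label{R2}
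\end{equation}

The third result describes these constants. For every $0<\delta<1$ and every $R$,
\begin{equation}
\tau_d^-(\delta)>0,\qquad \tau_R^+(\delta)\le\tau_0=\sqrt{e_0/2\pi^2},\qquad
1.666<e_0\le2,\label{R3}
\end{equation}
where $e_0$ is the top of the spectrum of the matrix (\ref{M}) below. For small
$\delta$ one has $\tau_d^-=\tau_d^+$, and
\begin{equation}
\tau_d^\pm(\delta)\to\tau_0,\qquad \tau_R^+(\delta)\to0\quad(R\ne d)
\qquad\mbox{as }\delta\to0 .\label{R4}
\end{equation}

The derivation occupies the rest of the paper. We note first that solutions exist
at every $T>0$. For any trial family $A$, the mass of $\sigma_k$ is bounded in
terms of $\theta$ by Eq.~(\ref{vert}) below. The new spectral measure given by
Dyson's equation has mean $\epsilon_k$ and this mass as its variance. At fixed
$\Sigma$ its occupation has the $\mu$-derivative
$\iint A_k(dE)A_k(dE')[f(E)-f(E')]/(E'-E)>0$. So $\delta$ fixes $\mu$ uniquely,
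and Chebyshev's inequality bounds $\mu$ independently of $A$. We obtain a weakly
continuous map of a compact convex set into itself, namely the set of symmetric
measures $A_k(dE)\,d^2k$ with a sufficiently large bound on the second moment. The
Schauder--Tychonoff theorem gives a fixed point.

The estimates rest on a few properties of the vertices. Put
$B=\gamma_k^2+\gamma_p^2$, $X=(\gamma_k-\gamma_p)^2/(1-\gamma_q)$,
$Y=(\gamma_k+\gamma_p)^2/(1+\gamma_q)$, $U=(X+Y)/2$ and $V=(X-Y)/2$. Then
\begin{equation}
s\equiv\frac{a^2+b^2}2=\frac{\nu_qU}2,\qquad
d\equiv\frac{a^2-b^2}2=\frac{\gamma_p^2-\gamma_k^2}2,\qquad
-ab=\frac{\nu_qV}2,\qquad \frac B2\le U\le1 .\label{vert}
\end{equation}
To see the bounds on $U$, note that the unit vectors
$e_k=(\cos k_x,\sin k_x,\cos k_y,\sin k_y)/\sqrt2$ have $e_k\cdot e_p=\gamma_q$.
The quantity $U$ is the squared projection of $e_{k=0}$ on the plane of $e_k$ and
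$e_p$. Clearly also $|V|\le U$, $\nu_q^2U\le2B$ and $|d|\le B/2$. Since $\nu_q$
vanishes linearly at the magnetic reciprocal lattice, $|d|\le C\nu_q$ and
$|\nabla_kU|\le C/\nu_q$. With $w_j=\nu_q^2/[(2\pi\theta j)^2+\nu_q^2]$ the
pairing kernel is $TW_j=\theta Vw_j$.

At $z=i\omega$, $\omega\ge\pi T$, we write
\[
-G^{-1}=\xi-i\Gamma=|G|^{-1}e^{-i\varphi},\qquad y=-{\rm Im}\,G=\Gamma|G|^2,\qquad
\rho=\av y,\quad\rho_\gamma=\av{\gamma^2y},\quad g=\av{|G|},
\]
with $0<\varphi<\pi$. We extend $y$ and $\Gamma$ evenly to negative frequencies.
The spectral representation shows that $\omega y$ increases, $y/\omega$ decreases,
and $|\partial_\omega\ln G|\le1/\omega$. Let $r(E)=1/(i\omega-E)$,
$P=\omega|r|^2$, $r_\pm=[r(E+\omega_q)\pm r(E-\omega_q)]/2$, $\kappa=2n_q+1$ and
$\bar f=1-2f(E)$. The square bracket in Eq.~(\ref{S}) equals
\begin{equation}
(s\kappa+d\bar f)\,r_++(s\bar f+d\kappa)\,r_-=(s\kappa+d\bar f)\,r+O(BP).\label{Xi}
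\end{equation}
Here we used $r_+-r=O(\omega_q^2P/\omega^2)$, $r_-=O(\omega_qP/\omega)$,
$\kappa\omega_q\le2T+\omega_q$ and $s\omega_q\le\Omega B$. The error is uniform
as long as $\theta$ is bounded below.

We can now exclude pairing at $T\gg\Omega$, for any coupling. For $\theta\ge1$ we
have $s\kappa=\theta U+O(B)$, so $\Gamma=\omega+\theta\av{Uy'}+O(\av{By'})$. On a
real vector $\Psi_n=y_n\Delta_n/|G_n|$,
\[
(\Psi,(1-{\cal K})\Psi)=\sum_n\av{\Gamma_ny_n\Delta_n^2}
-\theta\sum_{n,m}\avv{Vw_{n-m}\,y_ny_m'\Delta_n\Delta_m'}.
\]
Put $I_n=\avv{By_ny_n'\Delta_n^2}$. The term $\theta\av{Uy'}$ in $\Gamma$ and the
term $m=n$ combine to
\[
\frac\theta4\avv{y_ny_n'[X(\Delta_n-\Delta_n')^2+Y(\Delta_n+\Delta_n')^2]}
\ge\frac\theta2I_n+\theta\av{\gamma y_n\Delta_n}^2,
\]
because $1\pm\gamma_q\le2$. The error in $\Gamma$ contributes $O(I_n)$. By the
Schwarz inequality and the monotonicity properties of $y$, a term with $m\ne n$ is
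at most
\[
\frac C\theta\Big[\frac1{(n-m)^2}
+\frac1{|n-m|}\Big(\frac1{|2n+1|}+\frac1{|2m+1|}\Big)\Big]\sqrt{I_nI_m}.
\]
The matrix in brackets is a summable convolution plus a Hilbert--Schmidt matrix,
so it is bounded. Hence $1-{\cal K}>0$ when $\theta$ exceeds an absolute constant
$\theta_1$. Also $|W_j|\le1/\Omega$ and $|G_n|\le1/|\omega_n|$ give
$\|{\cal K}\|\le1/(4T\Omega)$. Restoring $t$, we have for all parameters
\begin{equation}
T_c\le\min(\theta_1\Omega,\;4t^2/\Omega).\label{all}
\end{equation}
From now on $\theta$ and $\delta$ lie in compact sets. The positive constants
$c,C$ depend on these sets and on $t'/t$, but not on $\Omega$ or on the solution.

The logarithmic dispersion comes from the term $d\bar fr$ in Eq.~(\ref{Xi}).
Treating $|E|\le\omega$ and $|E|>\omega$ separately, one finds
$\bar fr=-(2/\pi E)\arctan(E/\omega)+O(P)$. Define
\begin{equation}
L(\omega)=\Big\langle\int A_k(dE)\frac{\arctan(E/\omega)}{\pi E}\Big\rangle
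=\frac1\pi\int_\omega^\infty\rho(\omega')\frac{d\omega'}{\omega'},\label{L}
\end{equation}
so that $\rho\le g\le CL$. Since $d$ is a function of $p$ minus a function of $k$,
we get
\begin{equation}
-G^{-1}=L\gamma_k^2-\bar\mu-i\omega+4t'\cos k_x\cos k_y+{\cal R}_k,\qquad
|{\cal R}|\le Cg,\qquad|\nabla_k{\cal R}|\le C\sqrt{g\sup|G|},\label{dec}
\end{equation}
with a real $\bar\mu(\omega)$. For the last bound, differentiate the left side of
Eq.~(\ref{Xi}). Its coefficients are bounded and have gradients $O(1/\nu_q)$,
while $\nabla_kr_\pm=O(P)$. Thus $|\nabla{\cal R}|\le C\av{|G'|/\nu_q}$, and we
split this integral at $\nu_q^2=g/\sup|G|$.

The damping obeys
\begin{equation}
\omega+c(\gamma_k^2\rho+\rho_\gamma)\le\Gamma\le\omega+C\rho.\label{Gam}
\end{equation}
The lower bound follows by keeping only $n_q$ in the numerators of Eq.~(\ref{S}),
since $(a^2+b^2)n_q\ge cU\ge cB/2$. It has three consequences:
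\begin{equation}
\av{\gamma^2|G|^2}\le C,\qquad\sup|G|\le C/\rho_\gamma,\qquad
\rho,\,L\le C\omega^{-1/2}.\label{apr}
\end{equation}
The first follows from $\rho=\av{\Gamma|G|^2}$ and the second from
$|G|\le1/\Gamma$. The third follows from
$\rho\le\av{1/\Gamma}\le C\omega^{-2/3}\rho^{-1/3}\av{|\gamma|^{-2/3}}$, where the
last average is finite.

To show that $L$ diverges we must rule out a gap at the chemical potential. For
this we need a form of Luttinger's theorem that holds at every frequency
$\omega\ge\pi T$:
\begin{equation}
|\av\varphi-\pi\delta|\le C\av{\sin\varphi}+C\omega^{1/2}.\label{Lut}
\end{equation}
The argument is a quantitative version of that of Luttinger and Ward, with a
boundary term of the kind found by Georges, Parcollet and Sachdev~\cite{LW}.
Integrating the frequency derivative of $\ln G^{-1}$ from $\omega$ to $\infty$
gives
\[
\frac\varphi\pi=\int f_\omega\,A_k(dE)+\iint{\cal J}\,A_k(dE)\sigma_k(dE'),\qquad
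{\cal J}=\frac{\partial}{\partial E'}\,\frac{f_\omega(E)-f_\omega(E')}{E-E'},
\]
where $f_\omega(E)=\frac12-\pi^{-1}\arctan(E/\omega)$. Since
$|f_\omega-f|\le C\omega/(\omega+|E|)$, the first term averages to
$\delta+O(\omega L)$. In the second term we use
\begin{equation}
{\cal J}=\frac{f(E)-f(E')}{\omega^2+(E-E')^2}
+\frac{\omega E/\pi+O(\omega^2)}{(\omega^2+E^2)(\omega^2+E'^2)}.\label{J}
\end{equation}
The last fraction integrates to
$O(|G|\Gamma+y\Gamma)=O(\sin\varphi)$. The first fraction averages to zero by
detailed balance. Indeed, let $x$ be the energy at $p$ in Eq.~(\ref{S}), and
interchange $(k,E)$ with $(p,x)$ in the $b^2$ term, which turns $b$ into $a$. The
two terms then have the same denominator, and their numerators add to $a^2$ times
\[
[n_q+1-f(x)][f(E)-f(x+\omega_q)]+[n_q+f(E)][f(x)-f(E-\omega_q)]=0 .
\]

It remains to check Eq.~(\ref{J}). Scale $\omega$ to unity and put $E=\cot\alpha$,
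$E'=\cot\alpha'$ and $\beta=\alpha-\alpha'$, with $\alpha,\alpha'\in(0,\pi)$. Then
$\pi{\cal J}=\sin^2\!\alpha\,\sin^2\!\alpha'\,
[E+(\beta-\sin\beta\cos\beta)/\sin^2\!\beta]$, so we must bound
\[
\frac{\beta-\sin\beta\cos\beta}{\pi\sin^2\beta}
-\frac{f(E)-f(E')}{\sin^2\beta+\sin^2\alpha\sin^2\alpha'}.
\]
Since $\omega\ge\pi T$, the function $f$ differs from a step by at most
$e^{-\pi|E|}$. Suppose that $E,E'$ have opposite signs and both exceed $1$ in
modulus. Then $\sin\alpha,\sin\alpha'\le\pi-|\beta|\le\pi/2$, and both terms equal
${\rm sgn}\,\beta/\sin^2\beta+O(1)$. In all other cases $|\beta|\le3\pi/4$, so the
first term is bounded. The second is at most
$2|f(E)-f(E')|[1+\min(E^2,E'^2)]^2$, which is then bounded too. This proves
Eq.~(\ref{Lut}).

The sum rule implies a lower bound on the density of states. There is a fixed
$\omega_*>0$ such that
\begin{equation}
\rho_\gamma\ge\frac c{1+L}\qquad(\pi T\le\omega\le\omega_*).\label{dos}
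\end{equation}
Fix a small $\varepsilon$ and suppose first that $\av{\sin\varphi}\ge\varepsilon$.
Then $\av{\gamma^2\sin^2\varphi}\ge c$. Since
$\sin^2\varphi=\Gamma y\le C(1+L)y$, the bound follows. Suppose instead that
$\av{\sin\varphi}<\varepsilon$. For small $\varepsilon$ and $\omega_*$,
Eq.~(\ref{Lut}) shows that $\cos\varphi$ is close in the mean to a function equal
to $-1$ on a fraction $\delta$ of the zone and to $+1$ on the rest. Choose
$\gamma_0>0$ so that the smooth connected domain $\gamma_k>\gamma_0$ omits less
than the fraction $\min(\delta,1-\delta)/4$ of the zone. On this domain the mean
distance of $\cos\varphi$ from any constant is at least $c$. We apply the $L^1$
Poincar\'e inequality there, with $|\nabla\cos\varphi|\le y|\nabla G^{-1}|$. By
Eqs.~(\ref{dec}) and (\ref{apr}),
\[
c\le\rho_\gamma\sup|\nabla G^{-1}|\le C\rho_\gamma(1+L)+C\sqrt{\rho_\gamma L},
\]
which again gives Eq.~(\ref{dos}).

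The normal state can now be determined. Let $\omega\to0$ with $\omega\ge\pi T$.
Equations (\ref{L}) and (\ref{dos}) give $(1+L)^2\ge c\ln(\omega_*/\omega)$, so
$L\to\infty$ and $\sup|G|\le CL$. By Eq.~(\ref{apr}), for any $\gamma_0>0$ the
region $\gamma_k>\gamma_0$ contributes at most $C/\gamma_0$ to $g$. The rest
contributes at most $CL$ times its area. Hence $g=o(L)$, and both ${\cal R}$ and
$\nabla{\cal R}$ are $o(L)$. So
\[
-G^{-1}/L=\gamma_k^2-\bar\mu/L+o(1),
\]
and the gradient of the error is also $o(1)$. It follows that
$\av{\sin\varphi}\to0$, and Eq.~(\ref{Lut}) then gives $\bar\mu/L\to\gamma_F^2$.

Near the curve $\gamma_k=\gamma_F$ we use $\gamma_k^2$ as the transverse
coordinate. On each transversal $\xi$ has a single zero. Let $\Gamma^0$ be the
damping there, and measure the distance from this zero by $x$, in units of
$\Gamma^0/L\to0$. Then $\xi/\Gamma^0=x[1+o(1)]$ and $\Gamma/\Gamma^0=1+o(1)|x|$,
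while $c\le\Gamma/\Gamma^0\le C$ by Eq.~(\ref{Gam}). Dominated convergence gives
$L\int y\,d(\gamma_k^2)\to\int dx/(1+x^2)=\pi$. Away from the curve, $|G|\le C/L$
and $y\le C(\omega+\rho)/L^2$. Thus $\rho=O(1/L)$ and, as measures,
\begin{equation}
L\,y(k,i\omega)\to\pi\,\delta(\gamma_k^2-\gamma_F^2).\label{weak}
\end{equation}
By Eq.~(\ref{L}), $-\omega\,\partial_\omega L^2=2L\rho/\pi\to2N_F$. This
integrates to $L^2=[2N_F+o(1)]\ln(1/\omega)$ and proves Eq.~(\ref{R1}).

We turn to the gap equation, along any sequence with $\Omega\to0$ on which
$\theta$ and $\delta$ converge. Consider first fixed Matsubara indices. The
corresponding $L(\omega_n)$ differ by $O(1/L)$, and $\omega_nL\to0$ by
Eq.~(\ref{apr}). The part of Eq.~(\ref{Xi}) proportional to $d$ has an imaginary
part $O(|d|P)$. Writing the part proportional to $s$ as a Matsubara sum, we have
for $n\ge0$
\[
\Gamma_n=\omega_n+\theta\sum_{m\ge0}\av{U(w_{n-m}-w_{n+m+1})\,y_m'}
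+O(\av{|d|\,y_n'}).
\]
The series for $L\Gamma_n$ converges uniformly, because $y_m\le(2m+1)y_0$ and the
difference of the $w$'s is $O(m^{-3})$. The kernels are bounded and are continuous
off the point $p=k$, which has no weight in the limit, so Eq.~(\ref{weak})
applies. On the FS we have $d=0$ and $Uw_j=-Vw_j=2\gamma_F^2\chi_j$. Therefore
\begin{equation}
L\Gamma_n\to2\pi\theta\gamma_F^2N_FD_n\quad(\gamma_k\to\gamma_F),\qquad
|G_n|^2=\frac{y_n}{\Gamma_n}\to
\frac{\delta(\gamma_k^2-\gamma_F^2)}{2\theta\gamma_F^2N_FD_n}.\label{GG}
\end{equation}
Restrict ${\cal K}$ to one symmetry class and to finitely many frequencies. The
traces of its second and higher powers are integrals of such kernels against the
measures $|G_n|^2d^2k$. They converge to the traces for the equally truncated
Eq.~(\ref{lim}), and so the largest eigenvalue converges as well.

The high frequencies need a separate argument, because their contribution to
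${\cal K}$ is not small. We show that they cannot cause an instability. The
Fourier transform of the interaction is
\[
W(\tau)=T\sum_jW_je^{2\pi ij\tau}=-ab\,\kappa(\tau),\qquad
\kappa(\tau)=\frac{\cosh[(1-2\tau)\nu_q/2\theta]}{\sinh(\nu_q/2\theta)}\le\kappa,
\qquad0\le\tau\le1.
\]
We claim that, for small $\Omega$ and large $\omega/T$,
\begin{equation}
|G(i\omega)|\,W(\tau)\,|G(i\omega)|\le1-c\label{hf}
\end{equation}
as an operator in momentum space. It suffices to show that the largest eigenvalue
has an upper limit below unity on sequences with $\Omega\to0$ and
$\omega/T\to\infty$ on which $\theta$, $\delta$, $\tau$ and $\omega$ have limits.
The case $\omega\to\infty$ is trivial.

If $\omega\to0$, Eq.~(\ref{Xi}) gives $L\Gamma\to\pi N_F\av{s\kappa}_F$ on the FS,
where $ab=s$. The largest eigenvalue converges as above. Its limit is below unity,
since $s\kappa(\tau)\ge c$ on the FS and hence
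\[
\avv{s\kappa\Delta^2}_F+\avv{s\kappa(\tau)\Delta\Delta'}_F
\ge\tfrac12\avv{s\kappa(\tau)(\Delta+\Delta')^2}_F\ge c\av{\Delta^2}_F .
\]

If $\omega$ tends to a positive value, we pass to a weak limit of the measures
$A_k(dE)\,d^2k$, whose second moments are bounded. By Eq.~(\ref{apr}) the limit
has no atom at $E=0$. Then $G$ converges pointwise at every $z=x+i\omega$ with
$\omega>0$, and the limiting self-energy is
\[
\Sigma(k,z)=\Big\langle K(k,p)\int_{E>0}\frac{A_p(dE)}{z-E}
+K(p,k)\int_{E<0}\frac{A_p(dE)}{z-E}\Big\rangle,\qquad K(k,p)=s\kappa+d\ge cB .
\]
Thus Eq.~(\ref{Gam}) and $\av{\gamma^2|G|^2}\le C$ hold in the whole half plane.
Moreover $K(k,p)K(p,k)=s^2\kappa^2-d^2\ge a^2b^2\kappa^2\ge W(\tau)^2$. It is
therefore enough to bound
\[
F(z)=\avv{\psi\psi'\,|GG'|\sqrt{K(k,p)K(p,k)}}
\]
for bounded $\psi\ge0$ with $\av{\psi^2}=1$ that vanish near the zone boundary.
This function is bounded and subharmonic. It obeys $F\le\frac12$ for
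$\omega\ge\bar\omega$, with $\bar\omega$ independent of $\psi$.

We use $y$ as a weight in a Schur test, as is done for the quadratic vector
equation of random matrix theory~\cite{AEK}. For $x>0$ the negative energies
contribute at most $\omega/x^2$ to $y$. Since $|2d|\le1$, this gives
$\Gamma\ge\av{Ky'}+\omega-\omega/x^2$. Hence
\begin{equation}
F\le\Big\langle\psi^2\,\frac{\av{Ky'}}\Gamma\Big\rangle\le1+\frac{C_\psi}{x^2S(z)},
\qquad S(z)=\frac\rho\omega=\Big\langle\int\frac{A_k(dE)}{|z-E|^2}\Big\rangle,
\label{schur}
\end{equation}
and $F\le1$ for $x\ge1$. For $x<0$ the same holds with $K$ transposed. The Schwarz
inequality also gives
\begin{equation}
|F(z)-F(z_1)|\le C_\psi|z-z_1|\sqrt{S(z)S(z_1)}.\label{lip}
\end{equation}

Suppose that $F=1+4\varepsilon$ at some point, with $\varepsilon>0$. In the box
$|x|<2$, $0<\omega<\bar\omega$ consider the subharmonic function
$\tilde F=F+\varepsilon_1\ln|z\av{\gamma^2G}|$. The logarithm is bounded above and
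tends to $-\infty$ at $z=0$. For small $\varepsilon_1>0$, the maximum principle
then shows that a maximizing sequence $z_j$ of $\tilde F$ accumulates at a real
$x_0$ with $0<|x_0|\le1$, and that $F(z_j)\ge1+\varepsilon$. By Eq.~(\ref{schur})
there is an $S_0$ such that, near $x_0$, $S\ge S_0$ implies
$F\le1+\varepsilon/2$. So $S(z_j)<S_0$, and by Eq.~(\ref{lip}) no point of a small
half disk around $x_0$ has $S=S_0$. By continuity $S<S_0$ in the whole half disk.
There is then no spectral weight near $x_0$, and $G$ continues analytically by
reflection. The function $\tilde F$ has an interior maximum at $x_0$ and must be
constant, which contradicts its values on the top of the box. Thus $F\le1$.
Comparison with a linear function in the strip now gives
$F\le1-\omega/2\bar\omega$ for $\omega\le\bar\omega$. This proves Eq.~(\ref{hf}).

The two frequency ranges are joined by the IMS localization formula~\cite{IMS}.
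For a large integer $M$ take a partition $\sum_i\zeta_i(n)^2=1$ that varies on the
scale $M$. Let $\zeta_0$ be even in frequency, equal to $1$ for $n^*\le M^2$ and
zero for $n^*\ge M^2+M$. Let the other $\zeta_i$ live on intervals of length $2M$.
The average $\av{|G_n|^2}$ is bounded: at small $\omega_n$ use Eq.~(\ref{apr}) near
the FS and $|G|\le C/L$ away from it, and otherwise use $|G_n|\le1/|\omega_n|$.
Hence $\|{\cal K}_{nm}\|\le C/[1+(n-m)^2]$ and
\[
\Big\|{\cal K}-\sum_i\zeta_i{\cal K}\zeta_i\Big\|
\le C\sum_j\frac{\min(1,j^2/M^2)}{1+j^2}=O(1/M).
\]
On each outer interval $|G_n|$ varies by a factor $1+O(1/M)$. By Eq.~(\ref{hf})
the corresponding block is at most $1-c+O(1/M)$. The central block converges by
Eq.~(\ref{GG}). Letting $\Omega\to0$ and then $M\to\infty$, we obtain for every
sequence of solutions
\begin{equation}
\lambda_R^\infty\le\liminf\lambda_R\le\limsup\lambda_R
\le\max(\lambda_R^\infty,1-c).\label{conv}
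\end{equation}
Together with Eq.~(\ref{all}) this proves Eq.~(\ref{R2}).

We finally analyze Eq.~(\ref{lim}). On the FS, $U\le1$ means
$1+\gamma_q\ge2\gamma_F^2$, so that $\frac12\le\chi_0\le1/(2\gamma_F^2)$.
Consider the form
\[
Q_\theta[\Delta]=\sum_n\av{D_n\Delta_n^2}_F
+\sum_{n,m}\avv{\chi_{n-m}\Delta_n\Delta_m'}_F,\qquad
\|\Delta\|^2=\sum_n\av{\Delta_n^2}_F .
\]
In each class, $\lambda^\infty>1$ if and only if $Q$ takes negative values, and
$\lambda^\infty<1$ if and only if $Q\ge c\|\Delta\|^2$.

The $d$-wave attraction can be seen in the coordinates $k_\pm=(k_x\pm k_y)/2$.
There $\gamma_q=\cos q_+\cos q_-$ and
$\eta_k\equiv(\cos k_x-\cos k_y)/2=-\sin k_+\sin k_-$. For $k_\pm,p_\pm>0$, sum
$-\chi_j$ over the four points $(\pm p_+,\pm p_-)$ with the signs of
$\eta_k\eta_p$. The result is the integral over the rectangle
$\cos(k_\pm+p_\pm)\le x_\pm\le\cos(k_\pm-p_\pm)$ of
\[
\frac{\partial^2}{\partial x_+\partial x_-}\,\frac{x-1}{\ell^2-x^2}
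=\frac{\ell-1}{2\ell}\,\frac{\ell+x}{(\ell-x)^3}
+\frac{\ell+1}{2\ell}\,\frac{\ell-x}{(\ell+x)^3},\qquad
x=x_+x_-,\quad\ell^2=1+(2\pi\theta j)^2 .
\]
This is positive for $|x|<1$. By continuity in $\ell$,
$-\avv{\chi_j\eta\eta'}_F\ge c_\delta>0$ whenever $|2\pi\theta j|\le1$. Take
$\Delta_n=\eta_k/|2n+1|$ for $2\pi\theta|2n+1|\le1$, and $\Delta_n=0$ otherwise.
Let $Z_\theta$ be the sum of $1/|2n+1|$ over these $n$. Since
$D_n\le|2n+1|/(2\gamma_F^2)$, we get
$Q\le Z_\theta/(2\gamma_F^2)-c_\delta Z_\theta^2$. As $Z_\theta$ diverges for
$\theta\to0$, we conclude that $\tau_d^->0$ at every doping.

For the upper bound we need the following form, defined for a positive, decreasing
and summable sequence $\chi_j$:
\[
(v,{\cal M}[\chi]v)=2\sum_{j\ge1}\chi_j
\Big(\sum_nv_nv_{n+j}-\sum_{n^*\ge j}v_n^2\Big).
\]
It does not decrease when the $|v_n|$ are rearranged in the order
$v_0\ge v_{-1}\ge v_1\ge v_{-2}\ge\dots$. For the first sum this is the discrete
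rearrangement inequality for a symmetric decreasing kernel~\cite{HLP}, and for the
second it is evident. After rearrangement every bracket is non-negative. The top
of the spectrum therefore increases with the $\chi_j$. This comparison goes back
to Bergmann and Rainer~\cite{BR}; see also Ref.~\cite{Rens}.

We define $e_0$ as the top of the spectrum for $\chi_j=j^{-2}$. Since the
off-diagonal elements are positive, it suffices to consider even vectors, on which
the matrix is
\begin{equation}
{\cal M}_{nm}=\frac1{(n-m)^2}+\frac1{(n+m+1)^2}\quad(n\ne m),\qquad
{\cal M}_{nn}=\frac1{(2n+1)^2}-2\sum_{j=1}^n\frac1{j^2},\qquad n,m\ge0.\label{M}
\end{equation}
The vector $(14,6,3,2,1,0,\dots)$ gives $e_0>410/246>1.666>\pi^2/6$. To bound
$e_0$ from above, write the form as
$\sum_nV_nv_n^2-\sum_{n<m}{\cal M}_{nm}(v_n-v_m)^2$ with
$V_n=2\sum_{j>n}j^{-2}$. Keep only the differences with $n=0$ and maximize over
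$v_m$, $m\ge1$. Then $(v,({\cal M}-2)v)$ is at most $v_0^2$ times
\[
V_0-2-\sum_{m\ge1}\frac{{\cal M}_{0m}(2-V_m)}{{\cal M}_{0m}+2-V_m}
<1.29-0.45-0.27-0.60<0 .
\]
The three subtracted numbers come from $m=1$, $m=2$ and $m\ge3$. So $e_0\le2$.

Now put $\Delta^\pm=(\Delta\pm\Delta')/2$. For each pair $k,p$ let $\hat\chi$ be
the matrix $\chi_{n-m}$, and let $\hat D$ be the diagonal matrix
$\sum_{|j|\le n^*}\chi_j$. Then
\[
Q=\avv{(\Delta^+,(\hat D+\hat\chi)\Delta^+)-(\Delta^-,{\cal M}[\chi]\Delta^-)}_F .
\]
Fourier transformation gives $\hat\chi\ge\chi_0\,x/\sinh x$ with
$x=\nu_q/2\theta$. For $\theta^2\ge1/12$ we have
$x/\sinh x\ge1-x^2/6\ge1-\nu_q^2/2\ge\gamma_q$. With $\hat D\ge\chi_0$ this gives
$\hat D+\hat\chi\ge\chi_0(1+\gamma_q)=1$. The comparison above gives
${\cal M}[\chi]\le2e_0/(2\pi\theta)^2=\tau_0^2/\theta^2$. The averaged squared norm
of $\Delta^+$ is at least $\|\Delta\|^2/2$, and that of $\Delta^-$ is at most
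$\|\Delta\|^2/2$. Hence $Q\ge\frac12(1-\tau_0^2/\theta^2)\|\Delta\|^2$. Since
$e_0>\pi^2/6$ means $\tau_0^2>1/12$, this completes the proof of Eq.~(\ref{R3}).

The bound is reached as $\delta\to0$. The FS then approaches the van Hove points
$(\pm\pi,0)$ and $(0,\pm\pi)$, and the normalized weight concentrates on them.
Between points on the same axis $\gamma_q=\eta\eta'=1$, and otherwise
$\gamma_q=\eta\eta'=-1$. Take $\Delta_n=v_n\eta_k$ with even $v$. The terms with
$\chi_0$ give $\frac12\|v\|^2\avv{(\eta+\eta')^2/(1+\gamma_q)}_F$. This integrand
is bounded because $\eta_{k+(\pi,\pi)}=-\eta_k$. It tends to zero at points on
different axes, where $\nabla\eta=0$. Therefore
\[
Q\to\tfrac12\|v\|^2-(v,{\cal M}[j^{-2}]v)/(2\pi\theta)^2 .
\]
This can be made negative for any $\theta<\tau_0$, so $\tau_d^\pm\to\tau_0$.

For the other classes fix a lower bound on $\theta$, and define
$\chi_j^\varepsilon$ by adding $\varepsilon^2$ to the denominator of $\chi_j$. The
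difference $\chi_0-\chi_0^\varepsilon$ contributes
$\frac12\sum_n\avv{(\chi_0-\chi_0^\varepsilon)(\Delta_n+\Delta_n')^2}_F\ge0$ to
$Q$. For $j\ne0$ the difference is $O(\varepsilon^2/j^4)$. Using
$\av{\gamma_q}_F=\gamma_F^2$ we get
\[
Q\ge\Big(\frac{1-\gamma_F^2}{1+\varepsilon^2}-C\varepsilon^2\Big)\|\Delta\|^2
+\sum_{n,m}\avv{\chi^\varepsilon_{n-m}\Delta_n\Delta_m'}_F ,
\]
with $C$ independent of $\delta$. As $\delta\to0$, the continuous kernel
$\chi_j^\varepsilon$ may be replaced by
$(1-\eta\eta')/[(2\pi\theta j)^2+\varepsilon^2]$, which agrees with it at the van
Hove points. The Hilbert--Schmidt norms of the errors, summed over $j$, tend to
zero. For $R\ne d$ the term $\eta\eta'$ drops out, and the remaining kernel is
positive semidefinite. So $Q\ge\frac12\|\Delta\|^2$ for small $\varepsilon$ and
$\delta$. This proves Eq.~(\ref{R4}).

At small $\delta$ the $d$-wave eigenvalue also crosses unity. We have
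$\partial(\theta^2\chi_j)/\partial\theta^2=\chi_jw_j$. This equals $\chi_0$ for
$j=0$ and lies between $0$ and $\frac{32}{27}(2\pi\theta j)^{-4}$ otherwise. Hence
\[
\frac{\partial(\theta^2Q)}{\partial\theta^2}
\ge\Big(\frac12-\frac{32}{27}\,\frac1{720\,\theta^4}\Big)\|\Delta\|^2
\ge0.07\|\Delta\|^2\qquad(\theta\ge\tfrac14).
\]
Thus $\tau_d^-=\tau_d^+$ whenever $\tau_d^+>\frac14$, which is the case at small
$\delta$ because $\tau_0>0.29$. For all $\delta$ below some $\delta_0>0$, the
leading singlet instability at small $J/t$ is therefore $d_{x^2-y^2}$, the ratio
$T_c/J$ has a limit, and
\begin{equation}
\lim_{\delta\to0}\,\lim_{J/t\to0}\frac{T_c}J=\frac{\sqrt{2e_0}}\pi,\qquad
0.58<\frac{\sqrt{2e_0}}\pi<0.64 .\label{final}
\end{equation}

The position of the optimal doping follows. Fix any $\delta_1>0$. Equations
(\ref{conv}) and (\ref{R3}), with Eq.~(\ref{all}) near $\delta=1$, give
$\sup_{\delta\ge\delta_1}T_c/J\le2\tau_0(1-\delta_1)^2+o(1)$. By
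Eq.~(\ref{final}) a sufficiently small fixed $\delta$ gives a larger value. Hence
$\delta_{opt}\to0$ as $J/t\to0$.

In summary, we have derived the strong coupling limit of the spin polaron
Eliashberg equations. The hole-magnon vertex alone produces a large FS, and $t'$
drops out. By Eq.~(\ref{GG}), the quasiparticle weight $\omega_0/\Gamma_0$ on the
FS is of order $(J/t)\sqrt{\ln(t/J)}$ at $T\sim J$. The $d$-wave instability found
numerically in Ref.~\cite{POHL} survives at arbitrarily strong coupling and at
every doping, with $T_c$ of order $J$. Two trends seen there hold only over a
limited range of $J/t$. The maximum near $\delta=0.2$ moves to zero doping as
$J/t\to0$, and by Eq.~(\ref{all}) the plateau of $T_c$ at large $J$ must be
followed by a decrease.

These statements are exact for Eqs.~(\ref{G})--(\ref{gap}), not for the $t$-$J$
Hamiltonian. The equations omit vertex corrections, phase fluctuations and the
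softening of magnons by holes, which becomes important at small $J/t$. We have not
computed $\delta_0$, and for larger $\delta$ we have not proved that the $d$-wave
instability precedes all others. Both limits in Eq.~(\ref{final}) are controlled
by logarithms, so that number should not be read as an estimate of $T_c$ at
$J=0.4t$.

\end{document}
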